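\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Pivots}{\mathsf{Pivots}}

\title{Betti Tables of Bifiltered Graphs by Divide and Conquer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo, Morozov, and Scoccola proved that minimal presentations and Betti tables of the homology of a bifiltered graph can be computed in log-linear time.
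Their time bound rests on the amortized analysis of a dynamic tree data structure.
We give a short, self-contained proof that uses only lists and arrays.
The algorithm removes the vertices of degree at most two and calls itself twice, and its running time satisfies the recurrence of merge sort.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Betti tables of filtered graphs}
The Betti tables of a persistence module list the grades of the generators, the relations, and the higher syzygies in its minimal resolution.
For the homology of a general bifiltered complex, they are found by matrix reduction, in cubic time~\cite{LW} or in matrix multiplication time~\cite{DLM}.
Zero-dimensional homology, the case used in clustering, depends only on a filtered graph.
For graphs, Luo, Morozov, and Scoccola~\cite{LMS} showed that log-linear time is enough.

\paragraph{Contributions}
We give an elementary proof of that theorem, by means of a different algorithm with the same input, output, and deterministic worst-case bound.

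\begin{theoremx}[\cite{LMS}]
\label{thm:main}
For a finite $\R^2$-filtered graph $(G,f)$ and any field $\kk$, minimal presentations and all Betti tables of $H_0(G,f;\kk)$ and $H_1(G,f;\kk)$ can be computed in $O(|G|\log|G|)$ time.
\end{theoremx}

The proof uses no dynamic trees, union-find, minimum spanning tree algorithm, or potential function.
From the theory of algorithms it takes two textbook facts: sorting costs $O(n\log n)$ time, and depth-first search finds the strongly connected components of a directed graph in linear time~\cite{Tarjan}.

The same lemmas give short proofs of the remaining theorems in the introduction of~\cite{LMS}, which are not needed for Theorem~\ref{thm:main}.

\begin{theoremx}[\cite{LMS}]
\label{thm:posets}
For a finite graph $(G,f)$ filtered by any poset, $\beta_0(H_0(G,f;\kk))$ can be computed in $O(|G|)$ time, and a minimal presentation of $H_0(G,f;\kk)$ in $O(|G|^2)$ time.
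The tables $\beta_0$ and $\beta_1$ of this module do not depend on $\kk$.
\end{theoremx}

\begin{theoremx}[\cite{LMS}]
\label{thm:field}
For a finite graph $(G,f)$ filtered by a finite poset, $\beta_j(H_0(G,f;\kk))$ depends on $\kk$ at most through its characteristic.
For each $j\ge2$ there is an example in which it does depend on the characteristic.
\end{theoremx}

\paragraph{Structure of the paper and summary of the approach}
Section~\ref{sec:background} fixes notation.
Section~\ref{sec:theory} reduces the algebra to the following problem.
Sort the edges once by each coordinate, and consider a basis of cycles whose last edges are pairwise distinct in each of the two orders.
We need to know these last edges.

Section~\ref{sec:algorithms} finds them by a recursion based on two observations.
First, a graph with $k$ independent cycles has at most $3k$ edges once its vertices of degree at most two have been suppressed.
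Second, suppose the problem is solved for an initial segment of the first order.
Delete from the graph, for each cycle found, its last edge in the second order.
The cycles of the remaining graph form a complement to those already found.
So we obtain two problems of half the size, at linear cost.

Section~\ref{sec:field} proves Theorem~\ref{thm:field}.

\paragraph{Related work}
The algorithm of~\cite{LMS} inserts the edges one by one into a dendrogram.
Its time bound comes from the mergeable trees of~\cite{GKSTW}, which build on the dynamic trees of~\cite{ST}.
One could instead use the incremental spanning tree structures of Ding, Gu, and Sun~\cite{DGS} or of Bicsi and Bud\u{a}u~\cite{BB}.
The latter is the simplest we know, and it still needs a self-adjusting tree, a restructuring rule with four cases, and a potential function argument.
Proposition~\ref{prop:pivots} replaces both the data structure and the proof that the edge-by-edge sweep is correct.

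The reductions around that proposition are known, and we include proofs of all of them.
Contracting and deleting edges to reach a minimal presentation (Lemmas~\ref{lem:presentation} and~\ref{lem:contract}) is the strategy of~\cite{LMS}.
Bases with distinct pivots in two orders, and Lemma~\ref{lem:adapted}(1), are due to Bauer, Lenzen, and Lesnick~\cite{BLL}; see also \cite[Theorem~9]{DLM}.
Lemma~\ref{lem:adapted}(2) is the graph case of the pivot-pair criterion of Dey, Lavrenko, and Mukherjee \cite[Theorem~11]{DLM}.

The idea of dividing a sequence of updates into blocks, and shrinking the graph to the size of the block, comes from Eppstein's offline algorithm for minimum spanning trees~\cite{Eppstein}.
Suppressing vertices of low degree while keeping the largest weight is the operation behind the compressed path trees of Anderson, Blelloch, and Tangwongsan~\cite{ABT}.
Both works call a minimum spanning tree algorithm on each block.
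Our recursion does without this subroutine, because the output of the first recursive call already tells us which edges to discard before the second.

\section{Background}
\label{sec:background}

\paragraph{Graphs and filtered graphs}
A graph $G=(V,E)$ is finite and may have loops and parallel edges.
We put $|G|=|V|+|E|$, and a loop counts twice towards the degree of its vertex.
To fix signs, orient each edge $e$ from an end $e_0$ to an end $e_1$, and define $\partial\colon\kk^E\to\kk^V$ by $\partial e=e_1-e_0$.
Then $H_0(G)=\operatorname{coker}\partial$ and $H_1(G)=\ker\partial$.
Elements of $H_1(G)$ are \emph{cycles}, and the \emph{edges of a cycle} are those with nonzero coefficient.
If $G$ is connected, then $\dim H_1(G)=|E|-|V|+1$.

For a poset $\Pos$, a \emph{$\Pos$-filtered graph} $(G,f)$ has a \emph{grade} in $\Pos$ for each vertex and edge, with $f(e_0),f(e_1)\le f(e)$.
We write $G_r$ for the subgraph of vertices and edges of grade at most $r$.

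\paragraph{Resolutions, presentations, and Betti tables}
A \emph{persistence module} is a functor from $\Pos$ to $\kk$-vector spaces, such as $H_i(G,f)\colon r\mapsto H_i(G_r)$.
The module $\Psf_r$ equals $\kk$ at all grades $s\ge r$, with identity maps between them, and is zero elsewhere.
By a \emph{projective} module we mean a finite direct sum of these; each summand $\Psf_r$ contributes one \emph{generator} of grade $r$.
A filtered graph gives an exact sequence
\begin{equation}
\label{eq:sequence}
0\longrightarrow H_1(G,f)\longrightarrow\bigoplus_{e\in E}\Psf_{f(e)}\xrightarrow{\ \partial\ }\bigoplus_{v\in V}\Psf_{f(v)}\longrightarrow H_0(G,f)\longrightarrow0 .
\end{equation}

A \emph{projective cover} of $M$ is a surjection onto $M$ from a projective module with as few generators as possible.
An exact sequence $\cdots\to C_1\to C_0\to M\to0$ is a \emph{minimal resolution} if each $C_i$ is a projective cover of its image.
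Its part $C_1\to C_0$ is a \emph{minimal presentation}, and the \emph{Betti table} $\beta_i(M)$ is the multiset of grades of the generators of $C_i$.
We recognize covers by the usual Nakayama criterion.

\begin{lemma}
\label{lem:cover}
Let $C\to M$ be a surjection with $C$ projective.
Suppose that, for each $r$, no generator of grade $r$ has nonzero coefficient in an element of $\ker(C(r)\to M(r))$.
Then $C\to M$ is a projective cover.
\end{lemma}

\begin{proof}
For a module $N$, let $\overline N(r)$ be the quotient of $N(r)$ by the images of all $N(q)$ with $q<r$.
If $N$ is projective, its generators of grade $r$ form a basis of $\overline N(r)$.
Any surjection $C'\to M$ induces a surjection $\overline{C'}(r)\to\overline M(r)$, whose kernel is the image of $\ker(C'(r)\to M(r))$.
So a projective $C'$ has at least $\dim\overline M(r)$ generators of grade $r$, and by hypothesis $C$ has exactly this many.
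\end{proof}

\section{Theory}
\label{sec:theory}

Number the edges of a filtered graph arbitrarily.
Define a strict partial order by $d\prec e$ if $f(d)<f(e)$, or if $f(d)=f(e)$ and $d$ has the smaller number.

\begin{definition}
An edge $e$ is \emph{redundant} if it is an edge of a cycle whose other edges $d$ all satisfy $d\prec e$.
A filtered graph is \emph{vertex-minimal} if $f(e_0),f(e_1)<f(e)$ for every edge $e$ that is not a loop.
\end{definition}

\begin{lemma}
\label{lem:presentation}
Let $(G,f)$ be vertex-minimal, and let $G^\circ$ be obtained by deleting all redundant edges.
Then the map $\partial$ in the sequence \eqref{eq:sequence} for $G^\circ$ is a minimal presentation of $H_0(G,f)$.
\end{lemma}

\begin{proof}
If $e$ is redundant, then $\partial e$ is a combination of the $\partial d$ with $d\prec e$.
By induction along $\prec$, it is a combination of the $\partial d$ with $d$ in $G^\circ$ and $f(d)\le f(e)$.
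Hence $H_0(G^\circ,f)=H_0(G,f)$.

Now apply Lemma~\ref{lem:cover} twice.
Boundaries of edges of $G^\circ_r$ involve no vertex of grade $r$, by vertex-minimality.
A cycle of $G^\circ_r$ has no edge of grade $r$, since the highest-numbered such edge would be redundant.
\end{proof}

With two parameters, both $H_1$ and the redundant edges can be read from a suitable basis of cycles.
We write $\vee$ for the coordinatewise maximum.

\begin{definition}
A \emph{labeled graph} has a label $\ell(e)=(a(e),b(e))\in\mathbb N^2$ on each edge, where $a$ and $b$ are both injective on $E$.
The label $\ell(z)=(a(z),b(z))$ of a nonzero cycle $z$ is the coordinatewise maximum of the labels of its edges.
A basis $B$ of $H_1(G)$ is \emph{adapted} if $a$ and $b$ are both injective on $B$.
\end{definition}

If $B$ is adapted and $z=\sum_{w\in B}c_ww$ is nonzero, then
\begin{equation}
\label{eq:max}
\ell(z)=\bigvee_{c_w\ne0}\ell(w).
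\end{equation}
Indeed, among all edges of the cycles $w$ with $c_w\neq0$, the one with the largest $a$-value belongs to only one of these cycles, so it cannot cancel.
The same holds for $b$.

Let $(G,f)$ be $\R^2$-filtered, with $f=(f_x,f_y)$.
Its \emph{standard labels} $a(e)$ and $b(e)$ are the positions of $e$ when the edges are sorted lexicographically by $(f_x,f_y,\text{number})$ and by $(f_y,f_x,\text{number})$, respectively.
The monotone map
\[
g(i,j)=\bigl(f_x(a^{-1}(i)),\,f_y(b^{-1}(j))\bigr)
\]
turns labels back into grades.

\begin{lemma}
\label{lem:adapted}
Let $B$ be an adapted basis for the standard labels of $(G,f)$.
\begin{enumerate}
\item $H_1(G,f)\cong\bigoplus_{w\in B}\Psf_{g(\ell(w))}$.
\item An edge $e$ is redundant if and only if $\ell(e)\in\ell(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonzero cycle $z$ lies in $H_1(G_r)$ exactly when $g(\ell(z))\le r$.
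In that case, by \eqref{eq:max}, so does every $w$ in its expansion.
Thus $\{w\in B:g(\ell(w))\le r\}$ is a basis of $H_1(G_r)$ for every $r$.

(2) We have $d\prec e$ exactly when $a(d)<a(e)$ and $b(d)<b(e)$.
So $e$ is redundant exactly when $\ell(e)=\ell(z)$ for some nonzero cycle $z$.
Given such a $z$, equation \eqref{eq:max} provides $w\in B$ with $a(w)=a(e)$ and $b(w)\le b(e)$.
The first condition makes $e$ an edge of $w$, so $\ell(w)=\ell(e)$.
\end{proof}

\section{Algorithms}
\label{sec:algorithms}

\subsection{Outline}
Algorithm~\ref{alg:pivots} finds the labels of an adapted basis without writing down any cycle.
Algorithm~\ref{alg:betti} makes its input vertex-minimal and then calls Algorithm~\ref{alg:pivots} twice: once for $H_1$ and the redundant edges, and once for the second Betti table of $H_0$.

As in~\cite{LMS}, comparisons take constant time, a Betti table is returned as a list of grades, and a presentation is returned as a sparse matrix with graded rows and columns.
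Graphs are stored as doubly linked incidence lists, and each call works on its own copy of its input graph.

\begin{algorithm}[ht]
\caption{$\Pivots(G,I)$}
\label{alg:pivots}
\DontPrintSemicolon
\KwIn{A labeled graph $G$, and an interval $I$ of integers containing $a(z)$ for every nonzero cycle $z$}
\KwOut{The set $\ell(B)$, for some adapted basis $B$ of $H_1(G)$}
\While{some vertex $v$ has degree at most $2$ and carries no loop}{
  \If{$v$ has two edges $d,e$, with other ends $u,u'$ (possibly equal)}{
    add an edge from $u$ to $u'$ with label $\ell(d)\vee\ell(e)$\;
  }
  delete $v$ and its edges\;
}
\lIf{$|I|\le1$}{\Return the labels of the edges of $G$}
split $I$ into its lower half $I_1$ and its upper half $I_2$\;
$G_1\gets G$ without the edges $e$ such that $a(e)>\max I_1$\;
$L_1\gets\Pivots(G_1,I_1)$\;
$G_2\gets G$ without the edges $e$ such that $b(e)$ is the second entry of a pair in $L_1$\;
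\Return $L_1\cup\Pivots(G_2,I_2)$\;
\end{algorithm}

For an $\R^2$-filtered graph with $m$ edges, $\Pivots(G)$ denotes the call with the standard labels and $I=\{1,\dots,m\}$.

\begin{algorithm}[ht]
\caption{Minimal presentations and Betti tables for two parameters}
\label{alg:betti}
\DontPrintSemicolon
\KwIn{An $\R^2$-filtered graph $(G,f)$}
\KwOut{A minimal presentation and $\beta_0,\beta_1,\beta_2$ of $H_0(G,f)$, and $\beta_0$ of $H_1(G,f)$}
$G'\gets$ the vertex-minimal graph of Lemma~\ref{lem:contract}\;
$L\gets\Pivots(G')$\;
$\beta_0(H_1)\gets$ the list of $g(p)$ for $p\in L$, with $g$ taken for $G'$\;
$G^\circ\gets G'$ without the edges $e$ such that $\ell(e)\in L$\;
$\beta_0(H_0),\ \beta_1(H_0)\gets$ the lists of grades of the vertices and of the edges of $G^\circ$\;
$\beta_2(H_0)\gets$ the list of $g(p)$ for $p\in\Pivots(G^\circ)$, with $g$ taken for $G^\circ$\;
\Return these four lists and the matrix of $\partial$ for $G^\circ$\;
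\end{algorithm}

\begin{example}
Join two vertices of grade $(0,0)$ by three edges of grades $(1,3)$, $(2,2)$, and $(3,1)$.
These are also the standard labels.
Take $I_1=\{1,2\}$.
The first recursive call merges the first two edges into a loop labeled $(2,3)$.
We therefore delete the edge with $b=3$, and the second call merges the other two edges into a loop labeled $(3,2)$.
No edge is redundant, and $\beta_2(H_0)$ consists of $(2,3)$ and $(3,2)$.
\end{example}

\subsection{Complexity and correctness}

\begin{proposition}
\label{prop:pivots}
Algorithm~\ref{alg:pivots} is correct; in particular, adapted bases exist.
If the labels lie in $\{1,\dots,|E|\}^2$, it runs in $O(|G|+|I|\log|I|)$ time.
\end{proposition}

\begin{proof}
\emph{The while-loop preserves cycles and their labels.}
A cycle has coefficient zero on an edge at a vertex of degree one.
At a vertex $v$ with exactly two edges $d,e$, oriented as $u\to v\to u'$, it has the same coefficient on both.
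Giving that coefficient to the new edge is an isomorphism of cycle spaces that preserves $\ell$.
The functions $a$ and $b$ remain injective, since the new edge inherits its values from deleted edges.
So we may let $G$ denote the graph left by the while-loop.

\smallskip
\emph{This graph is small.}
By the assumption on $I$, a cycle is determined by its coefficients on the edges with $a(e)\in I$.
Hence $\dim H_1(G)\le|I|$.
Each component of $G$ is a single loop or has minimum degree at least three.
In the second case, if it has $n$ vertices and $m$ edges, then $3n\le2m$, and its cycle space has dimension $m-n+1\ge m/3+1$.
It follows that
\begin{equation}
\label{eq:size}
|V|\le|E|\le3\dim H_1(G)\le3|I|.
\end{equation}
It also follows that, if $|I|\le1$, then $G$ is empty or a single loop, and the output is correct.

\smallskip
\emph{The two calls split the cycle space.}
Let $|I|\ge2$, and argue by induction on $|I|$.
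The nonzero cycles of $G_1$ are exactly those of $G$ with $a(z)\in I_1$.
So the first call is valid, and $L_1=\ell(B_1)$ for an adapted basis $B_1$ of $H_1(G_1)$.
Let $R$ be the set of edges deleted to form $G_2$, so that $|R|=|B_1|$.
Consider the map $H_1(G)\to\kk^R$ that reads the coefficients on $R$.
Its kernel is $H_1(G_2)$.
By \eqref{eq:max}, every nonzero cycle of $G_1$ has its edge of largest $b$-value in $R$.
The map is therefore injective on $H_1(G_1)$, and it sends $H_1(G_1)$ onto $\kk^R$ because the dimensions agree.
Thus
\[
H_1(G)=H_1(G_1)\oplus H_1(G_2).
\]
In particular, a nonzero cycle $z$ of $G_2$ is not a cycle of $G_1$, so $a(z)\in I_2$.
Hence the second call is valid, and it returns $\ell(B_2)$ for an adapted basis $B_2$ of $H_1(G_2)$.
The basis $B_1\cup B_2$ is adapted: the $a$-values of its two parts lie in $I_1$ and $I_2$, and their $b$-values lie inside and outside $b(R)$, respectively.

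\smallskip
\emph{Running time.}
Keep a list of the vertices eligible for the while-loop.
An iteration deletes a vertex and affects at most two others, so the while-loop takes time linear in the size of its input.
To find $R$, mark the second entries of $L_1$ in a Boolean array shared by all calls, scan the edges, and erase the marks.
Let $T(k)$ be the largest time spent after its own while-loop by a call with $|I|=k$.
By \eqref{eq:size}, building $G_1$ and $G_2$ and running their while-loops costs $O(k)$.
Therefore
\[
T(k)\le T(\lceil k/2\rceil)+T(\lfloor k/2\rfloor)+O(k),
\]
and $T(k)=O(k\log k)$.
\end{proof}

It remains to make the input vertex-minimal, which can be done over any poset.

\begin{lemma}
\label{lem:contract}
From a $\Pos$-filtered graph $(G,f)$ one can compute, in $O(|G|)$ time, a vertex-minimal filtered graph $(G',f)$ with $|G'|\le|G|$ and $H_i(G',f)\cong H_i(G,f)$ for $i=0,1$.
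\end{lemma}

\begin{proof}
Draw an arc $u\to v$ for each edge $e$ joining $u$ and $v$ with $f(e)=f(v)$.
Grades do not decrease along arcs, and an arc between vertices of equal grade comes with its reverse.
Choose one \emph{root} in each strongly connected component that no arc enters from outside.
Every vertex is reachable from a root, and no root is reachable from another.
A search from the roots gives a spanning forest $F$ of $G$ in which each tree contains one root and is directed away from it.
Let $\rho(v)$ be the root of the tree containing $v$.
Obtain $G'$ by contracting each tree to its root, keeping the grades of the roots and of the edges outside $F$.
All of this takes linear time.

If $v$ lies in $G_r$, then so does the path in $F$ from $\rho(v)$ to $v$.
Thus $G'_r$ is obtained from $G_r$ by contracting the forest $F\cap G_r$.
These contractions induce isomorphisms on homology and commute with the inclusions for $r\le s$.

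Finally, let $e$ join $u$ and $v$ in $G$, and suppose that $f(e)=f(\rho(u))$.
Then $f(e)=f(u)$, so $v\to u$ is an arc.
Moreover, $f$ is constant on the path from $\rho(u)$ to $u$, so that path can be reversed.
We get a directed walk from $\rho(v)$ through $v$ and $u$ to $\rho(u)$, which forces $\rho(v)=\rho(u)$.
So an edge of $G'$ with the same grade as one of its ends is a loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:betti}.
By Lemma~\ref{lem:contract}, passing to $G'$ changes neither homology module.
By Proposition~\ref{prop:pivots} and Lemma~\ref{lem:adapted}(1), the module $H_1(G',f)$ is projective, with generators at the reported grades.
Its minimal presentation consists of these generators and no relations, and its higher Betti tables are empty.

By Lemma~\ref{lem:adapted}(2), the edges deleted to form $G^\circ$ are the redundant edges of $G'$.
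By Lemma~\ref{lem:presentation}, the returned matrix is then a minimal presentation of $H_0(G,f)$.
Its kernel $H_1(G^\circ,f)$ is projective, again by Lemma~\ref{lem:adapted}(1), with generators at the grades reported as $\beta_2(H_0)$.
A projective module is its own projective cover, so the sequence \eqref{eq:sequence} for $G^\circ$ is a minimal resolution.
Hence the three reported tables of $H_0$ are correct, and all higher ones are empty.

The algorithm sorts the edges four times and calls Algorithm~\ref{alg:pivots} twice.
The rest takes linear time; to form $G^\circ$, check for each $(i,j)\in L$ whether $a^{-1}(i)=b^{-1}(j)$.
The total is $O(|G|\log|G|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posets}]
By Lemmas~\ref{lem:contract} and~\ref{lem:presentation}, the grades of the vertices of $G'$ form $\beta_0$, and deleting the redundant edges of $G'$ gives a minimal presentation.
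An edge $e$ is redundant exactly when $\partial e$ lies in the span of the $\partial d$ with $d\prec e$, that is, when these edges $d$ connect $e_0$ to $e_1$.
One graph search per edge decides this.
No step refers to the field.
\end{proof}

\section{Dependence on the field}
\label{sec:field}

We use real projective spaces, as~\cite{LMS} does for $j\ge3$.
Writing down the resolution directly covers all $j\geq 2$.

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $M$ be a module with finite-dimensional values over a finite poset.
Lifting bases of the spaces $\overline M(r)$ from the proof of Lemma~\ref{lem:cover} defines a map from a projective module to $M$.
It is surjective, by induction on $r$, and it satisfies the hypothesis of that lemma.
Iterating this over the prime field gives a resolution of $H_0(G,f)$ in which every step satisfies the hypothesis.
Extension of scalars preserves both exactness and the hypothesis, which proves the first claim.

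For the second, let $X$ be a finite triangulation of $\R P^j$, and let $\Pos$ be its poset of nonempty faces with a maximum $\top$ adjoined.
Let $G$ be the $1$-skeleton of $X$, with $f(\sigma)=\sigma$.
The modules $C_i=\bigoplus_{\dim\sigma=i}\Psf_\sigma$ form a complex under the simplicial boundary, and $\operatorname{coker}(C_1\to C_0)=H_0(G,f)$.
At a face $\sigma$ this is the chain complex of a simplex, and at $\top$ it is the chain complex of $X$.

For each $i\ge2$, add $\dim H_{i-1}(X;\kk)$ generators of grade $\top$ to $C_i$, and map them to cycles representing a basis of $H_{i-1}(X;\kk)$.
These cycles are independent modulo boundaries, so no new cycles appear, and we obtain a resolution of $H_0(G,f)$.
Each generator in positive degree maps to a combination of generators of strictly smaller grade, so the resolution is minimal by Lemma~\ref{lem:cover}.
The multiplicity of $\top$ in $\beta_j$ is therefore $\dim H_{j-1}(\R P^j;\kk)$, which is $1$ in characteristic two and $0$ otherwise.
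\end{proof}

\end{document}
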